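\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\gerp}{\mathfrak{p}}
\newcommand{\gerq}{\mathfrak{q}}
\newcommand{\gerH}{\mathfrak{H}}
\newcommand{\scrA}{\mathscr{A}}
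\newcommand{\scrH}{\mathscr{H}}
\newcommand{\fpbar}{\overline{\mathbb{F}}_p}

\begin{document}

\title[Denominators at CM points of genus 2]{Denominators at CM Points of Genus 2:\\ a Short Proof of the Goren--Lauter Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this paper is a short proof of the theorem of Goren and Lauter \cite{GL} that bounds the denominators of CM values of Siegel modular functions of genus $2$. The theorem matters for the construction of curves with a given number of points, where the Igusa class polynomials must be recovered from approximations and a multiple of their denominators is needed in advance; it underlies Streng's running time analysis \cite{Streng}. It also matters for explicit class field theory, where one asks how far such values are from being units.

Let $K$ be a primitive quartic CM field, that is, one with no imaginary quadratic subfield. Write
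\[
K=\QQ(\sqrt d)(\sqrt r),\qquad r=\alpha+\beta\sqrt d\ll 0,\qquad \Nm(r)=\alpha^2-d\beta^2,
\]
with $d>1$ square-free and $\alpha,\beta\in\ZZ$. Let $\tau$ be a point of the Siegel upper half space $\gerH_2$ whose principally polarized abelian surface $A_\tau$ has CM by $\calO_K$. Let $N$ be the normal closure of $K$, let $H_{K^\ast}$ be the Hilbert class field of the reflex field $K^\ast$, and put $L=NH_{K^\ast}$. Fix a prime $\gerp_L$ of $L$ above $p$, and let $e$ be the ramification index of $\gerp_L\cap N$ over $p$. A uniformizer at $\gerp_L$ has valuation $1$. As $L/N$ is unramified, $\val_{\gerp_L}(p)=e$.

Let $\Theta$ be Igusa's cusp form of weight $10$, the product of the squares of the ten even theta constants, scaled so that its Fourier coefficients are coprime integers. Let $f=g/\Theta^k$, where $g$ is a modular form of level one and weight $10k$ with integral Fourier coefficients. The main theorem of \cite{GL} says that $f(\tau)\in L$, that
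\begin{equation}\label{eq:GL}
\val_{\gerp_L}(f(\tau))\geq
\begin{cases}
-4ke\left(\log_p\left(\frac{d\Tr(r)^2}{2}\right)+1\right) & \text{if } e\leq p-1,\\[4pt]
-4ke\left(8\log_p\left(\frac{d\Tr(r)^2}{2}\right)+2\right) & \text{otherwise,}
\end{cases}
\end{equation}
and that the valuation can be negative only in the case of superspecial reduction, as tabulated in \cite[\S3]{GL}.

The primes in the denominator had been bounded earlier in \cite{GL07}, by writing $\sqrt d$ and $\sqrt r$ as matrices acting on a product of two elliptic curves. To bound the exponents, \cite{GL} obtains such a product over an artinian ring and estimates, from above and from below, the index of the endomorphism ring of one factor in that of its reduction. The lower estimate uses crystalline deformation theory if $e\leq p-1$ and a separate argument if $e>p-1$. A second line of work, begun by a conjecture of Bruinier and Yang \cite{BY}, seeks exact intersection numbers. Yang \cite{Yang} proved such a formula under hypotheses on $K$, using the deformation theory of Gross and Keating \cite{GK}. Lauter and Viray \cite{LV, LV2} obtained a formula under weaker hypotheses, and an upper bound in general, by computing lengths of deformation rings and counting embeddings. These formulas carry finer information than \eqref{eq:GL}, and we do not reprove them. We prove the following.

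\medskip

\noindent\textbf{Theorem \ref{thm:main}.} \emph{We have $f(\tau)\in L$ and, for every $p$ and every $e$,
\[
\val_{\gerp_L}(f(\tau))\geq -2ke\left\lfloor\log_p\bigl(d\Nm(r)\bigr)\right\rfloor .
\]
If the valuation is negative, then $A_\tau$ reduces to a product of two supersingular elliptic curves, and $\gerp_L$ belongs to a row marked superspecial in the tables of \cite[\S3]{GL}.}

\medskip

Since $\Nm(r)\leq\alpha^2=\Tr(r)^2/4$, this contains both cases of \eqref{eq:GL}. Equality can occur (Example~\ref{exa:sharp}).

The inequality has two ingredients. First, if the value of $\Theta$ on an integral model of $A_\tau$ is a unit times $t^2$, then the model is a product $E_1\times E_2$ modulo $t$ (\S\ref{sec:humbert}). This holds because the involution $(1,-1)$ extends from characteristic zero, fixed loci being closed. Second, the action of $K$ gives two endomorphisms of $E_1$ whose commutator has degree $m$, with $0<m\leq d\Nm(r)$ (\S\ref{sec:commutator}). A commutator acts as zero on the tangent line of $E_1$, and therefore $t$ divides $m$. No deformation theory and no arithmetic of quaternion orders is used. The prime $2$ and the ramified primes need no separate treatment, and the ground field may be enlarged at will. The classical facts we quote are listed in \S\ref{sec:background}, and \S\ref{sec:reduction} serves only for the assertion about the tables.

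Several ideas are borrowed. The matrices in \S\ref{sec:commutator} and the two endomorphisms come from \cite{GL07, GL}. The expression \eqref{eq:m} for $m$ is a version of the integers $(\delta^2\widetilde D-n^2)/4D$ of \cite{BY, Yang, LV}. The nearest ancestor of our use of the tangent line is \cite[\S6.6]{GL}, where commutators in an auxiliary $p$-adic order act on de Rham cohomology by nilpotent matrices. Tangent spaces also appear, for another purpose, in the work \cite{KLLNOS} on genus $3$. Over $\CC$, the description of the product locus by involutions is classical. What we add is to use that description over the integers, in place of \cite[\S\S4--5]{GL}, and to apply the tangent representation directly to the commutator that $K$ provides, in place of \cite[\S6]{GL}.

\section{Moduli of abelian surfaces}\label{sec:background}

\subsection{Modular forms and the Humbert divisor}\label{subsec:moduli}
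Fix $n\geq 3$. We use three classical facts.

\begin{enumerate}
\item[(a)] An automorphism of a principally polarized abelian scheme is determined by its action on the $n$-torsion. Principally polarized abelian surfaces $A$ with a symplectic level structure $\phi\colon A[n]\to(\ZZ/n\ZZ)^4$ have a fine moduli scheme $\scrA_{2,n}$. It is smooth and quasi-projective over $\ZZ[\zeta_n,1/n]$, with geometrically irreducible fibres, and $\scrA_{2,n}(\CC)$ is the quotient of $\gerH_2$ by the free action of $\Gamma(n)$. See \cite[Ch.~7]{MFK} and \cite[Ch.~IV]{FC}.

\item[(b)] ($q$-expansion principle \cite[Ch.~V, \S1]{FC}.) A modular form of level one and weight $w$ with integral Fourier coefficients is defined over $\ZZ$. That is, it assigns to every principally polarized abelian surface $A/S$, compatibly with base change, a section of $\omega_A^{\otimes w}$, where $\omega_A=\det\Lie(A)^{\ast}$. If the coefficients are coprime, the form does not vanish identically in any characteristic.

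\item[(c)] On $\gerH_2$ the form $\Theta$ vanishes exactly at the products of two elliptic curves, and every component of its divisor has multiplicity $2$. See \cite{Igusa} and \cite[\S9]{Klingen}.
\end{enumerate}

Products always carry the product polarization. By the \emph{closure} of a set of complex points of $\scrA_{2,n}$ we mean the smallest closed subscheme through which they all factor; it is reduced. Let $\scrH$ be the closure of the set of products. By (a) and (b), the divisor of $\Theta$ on $\scrA_{2,n}$ has no vertical component, so by (c) it equals $2\scrH$. The scheme $\scrA_{2,n}$ is regular, hence locally factorial. Thus, locally on $\scrA_{2,n}$ and after trivializing $\omega$,
\begin{equation}\label{eq:theta}
\Theta=(\text{unit})\cdot h^2,\qquad\text{where $h$ generates the ideal of $\scrH$.}
\end{equation}

\subsection{Products of elliptic curves}\label{subsec:products}
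Homomorphisms between elliptic curves over a local ring obey the same rules as over a field \cite[\S\S2.4--2.6]{KM}. The dual $b\mapsto b^\vee$ is additive, and $bb^\vee=\deg b$ is an integer, positive unless $b=0$, which can be computed on the closed fibre. For an endomorphism $a$ we have $a+a^\vee\in\ZZ$. In particular a self-dual endomorphism $a$ is an integer, since $2a$ and $a^2$ are. An endomorphism of $E_1\times E_2$ is a matrix $(b_{ij})$ with $b_{ij}\colon E_j\to E_i$, and the Rosati involution is $(b_{ij})\mapsto(b_{ji}^\vee)$.

\subsection{Complex multiplication}\label{subsec:CM}
Because $K$ is primitive, $A_\tau$ is simple and its Rosati involution induces complex conjugation on $K$. It has a model over a number field, and its field of moduli lies in $H_{K^\ast}$ \cite[\S\S8, 12, 14, 15]{Shimura}. It acquires good reduction over a finite extension \cite[Theorem~6]{ST}.

We also note that \emph{$\Nm(r)$ is not a square}. Indeed, if $\Nm(r)=s^2$ with $s>0$, then $(\sqrt r-s/\sqrt r)^2=2\alpha-2s$ is a negative integer, and $K$ has an imaginary quadratic subfield.

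\section{Superspecial reduction and the decomposition of $p$}\label{sec:reduction}

Let $\bar A/\fpbar$ be the reduction of $A_\tau$ at a prime above $\gerp_L$, let $\Phi=\{\varphi_1,\varphi_2\}$ be the CM type, and let $\psi_i\colon\calO_K\to\fpbar$ be the reduction of $\varphi_i$. Reducing the characteristic polynomial of $\mu\in\calO_K$ on the Lie algebra, we see that its eigenvalues on $\Lie(\bar A)$ are $\psi_1(\mu)$ and $\psi_2(\mu)$.

\begin{lem}\label{lem:reduction}
Suppose that $\bar A$ is a product of supersingular elliptic curves. Then
\begin{enumerate}
\item every prime of $K$ above $p$ is $\Ker\psi_1$ or $\Ker\psi_2$;
\item $p$ is not inert in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given another prime $\gerq\mid p$, choose $\mu\in\gerq$ outside both kernels. Then $\mu$ is a separable isogeny of $\bar A$, and $p$ divides its degree $\Nm_{K/\QQ}(\mu)$. So $\bar A$ has a point of order $p$, which is false.

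(2) An endomorphism of an elliptic curve satisfies a monic quadratic equation over $\ZZ$, so it acts on the tangent line by an element of $\FF_{p^2}$. Hence the trace $\psi_1+\psi_2$ takes values in $\FF_{p^2}$. If $p$ is inert, the four embeddings of $K$ reduce to the four distinct embeddings of $\calO_K/p\cong\FF_{p^4}$, and complex conjugation $c$ reduces to the $p^2$-th power map. Then $\psi_1+\psi_2=\psi_1c+\psi_2c$, contrary to the linear independence of characters.
\end{proof}

\begin{cor}\label{cor:tables}
Under the same hypothesis, $\gerp_L$ belongs to a row marked superspecial in the tables of \cite[\S3]{GL}.
\end{cor}

\begin{proof}
The rows are indexed by the inertia and decomposition groups of $\gerp_L\cap N$. For primitive $K$, the rows without a mark are these.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
$K$ cyclic & $K$ non-Galois & primes of $K$ above $p$\\ \hline
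i & i, ii, iv, xii, xiv & at least three\\
iii & vii & $p$ is inert\\
 & v & two\\ \hline
\end{tabular}
\end{center}
The first line is excluded by (1) and the second by (2). In the third, the decomposition group is $\{1,\sigma\}$ and $\Phi=\{1,\sigma|_K\}$; in the notation of the tables $\sigma=xy^3=yx$, with $x$ trivial on $K$. So $\Ker\psi_1=\Ker\psi_2$, and (1) excludes this line too.
\end{proof}

\begin{rmk}
Row xviii of the non-Galois table has the same decomposition group as row v. The argument therefore excludes it as well, although it carries a mark there.
\end{rmk}

\section{The universal surface over the Humbert divisor}\label{sec:humbert}

\begin{prop}\label{prop:split}
The restriction to $\scrH$ of the universal polarized abelian surface is a product of two elliptic curves.
\end{prop}

\begin{proof}
For $\gamma\in\Symp(4,\ZZ/n\ZZ)$, let $P_\gamma$ be the set of complex points $(E_1\times E_2,\phi)$ at which the automorphism $(1,-1)$ acts on the $n$-torsion, through $\phi$, as $\gamma$. We consider only those $\gamma$ for which $P_\gamma$ is non-empty; they satisfy $\gamma^2=1$ and $\gamma\neq\pm1$. Exchanging the factors shows that $P_{-\gamma}=P_\gamma$. Let $\scrH_\gamma$ be the closure of $P_\gamma$. The reduced scheme $\scrH$ is the union of the finitely many $\scrH_\gamma$. So it suffices to show that the universal surface $\calA$ is a product over each $\scrH_\gamma$, and that any two of these schemes are equal or disjoint.

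The element $\gamma$ acts on $\scrA_{2,n}$ by $\phi\mapsto\gamma\phi$. Its fixed subscheme is closed and contains $P_\gamma$, hence $\scrH_\gamma$. As the moduli scheme is fine, this means that over $\scrH_\gamma$ the polarized surface $\calA$ has an automorphism $\epsilon$ acting as $\gamma$ on $\calA[n]$. By \S\ref{subsec:moduli}(a) we have $\epsilon^2=1$, and $\epsilon=(1,-1)$ at the points of $P_\gamma$. Since $\calA[2]$ is finite and locally free, the condition that $1+\epsilon$ kill $\calA[2]$ defines a closed subscheme of $\scrH_\gamma$. This subscheme contains $P_\gamma$, so it is all of $\scrH_\gamma$. Therefore $1+\epsilon=2\pi$ for an endomorphism $\pi$ of $\calA$ over $\scrH_\gamma$.

Since $\epsilon$ is an involution preserving the polarization, $\pi$ is an idempotent fixed by the Rosati involution. Thus $\calA=\Ker(1-\pi)\times\Ker(\pi)$, and the polarization is a product. The two kernels are abelian schemes, being direct factors of one. No fibre of either is zero, because $\gamma\neq\pm1$. So they are elliptic curves.

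Now suppose that $\scrH_\gamma$ and $\scrH_{\gamma'}$ share a geometric point, and let $\pi,\pi'$ be the two idempotents there. In the decomposition given by $\pi$ we have $\pi'=\left(\begin{smallmatrix}a&b\\ b^\vee&a'\end{smallmatrix}\right)$ with $a,a'\in\ZZ$. From $\pi'^2=\pi'$ we get $\deg b=a-a^2\leq0$, so $b=0$. As $\pi'\neq0,1$, it follows that $\pi'$ is $\pi$ or $1-\pi$. Hence $\gamma'=\pm\gamma$ and $\scrH_{\gamma'}=\scrH_\gamma$.
\end{proof}

\section{A lemma on commutators}\label{sec:commutator}

\begin{lem}\label{lem:commutator}
Let $E_1,E_2$ be elliptic curves over a local ring $R$. Suppose that $\ZZ[\sqrt d,\sqrt r]$ acts on $E_1\times E_2$, with the Rosati involution inducing complex conjugation. Then there is an integer $m$ such that
\[
0<m\leq d\Nm(r)\qquad\text{and}\qquad m=0\ \text{ in } R.
\]
Moreover, the closed fibres of $E_1$ and $E_2$ are supersingular.
\end{lem}

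\begin{proof}
The Rosati involution fixes $\sqrt d$ and changes the sign of $\sqrt r$. So, by \S\ref{subsec:products},
\[
\sqrt d=\begin{pmatrix}a&b\\ b^\vee&a'\end{pmatrix},\qquad
\sqrt r=\begin{pmatrix}x&y\\ -y^\vee&w\end{pmatrix},\qquad a,a'\in\ZZ,\quad x^\vee=-x.
\]
Put $\delta=\deg b$, $\nu=\deg y$ and $u=yb^\vee\in\End(E_1)$. Squaring the first matrix gives $a^2+\delta=d$ and $(a+a')b=0$. Since $d$ is not a square, $0<\delta\leq d$ and $a'=-a$. The upper left entries of the identities
\[
\sqrt r\sqrt d=\sqrt d\sqrt r,\qquad \sqrt r\sqrt r=\alpha+\beta\sqrt d,\qquad \sqrt r\sqrt d\sqrt r=\alpha\sqrt d+\beta d
\]
give, in turn,
\[
u^\vee=-u,\qquad x^2-\nu=\alpha+\beta a,\qquad ax^2+xu+ux+a\nu=\alpha a+\beta d.
\]
Hence the following three endomorphisms are integers:
\[
u^2=-\delta\nu,\qquad x^2=\alpha+\beta a+\nu,\qquad xu+ux=\beta\delta-2a\nu.
\]

Let $z=xu-ux$ and $m=\deg z\geq0$. As $z^\vee=-z$, we have
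\[
m=-z^2=4x^2u^2-(xu+ux)^2=-4d\nu^2-4\alpha\delta\nu-\beta^2\delta^2.
\]
Completing the square,
\begin{equation}\label{eq:m}
dm=\delta^2\Nm(r)-(2d\nu+\alpha\delta)^2.
\end{equation}
The right side is at most $d^2\Nm(r)$. It is not zero, because $\delta\neq0$ and $\Nm(r)$ is not a square. Thus $0<m\leq d\Nm(r)$.

The $R$-module $\Lie(E_1)$ is free of rank one, so the action on it is a ring homomorphism $\End(E_1)\to R$. Since $R$ is commutative, this homomorphism kills $z$, and so it kills $m=-z^2$.

Finally, $z$ has degree $m\neq0$ on the closed fibre of $E_1$. That fibre therefore has a non-commutative endomorphism ring and is supersingular. The closed fibre of $E_2$ is isogenous to it by $b$.
\end{proof}

\section{The main theorem}\label{sec:main}

We keep the notation of the introduction.

\begin{thm}\label{thm:main}
Let $A_\tau$ have CM by the ring of integers of the primitive quartic CM field $K=\QQ(\sqrt d)(\sqrt r)$. Let $f=g/\Theta^k$, where $g$ is a modular form of level one and weight $10k$ with integral Fourier coefficients. Then $f(\tau)\in L$ and
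\begin{equation}\label{eq:main}
\val_{\gerp_L}(f(\tau))\geq -2ke\left\lfloor\log_p\bigl(d\Nm(r)\bigr)\right\rfloor .
\end{equation}
In particular \eqref{eq:GL} holds. If the valuation is negative, then $A_\tau$ reduces to a product of two supersingular elliptic curves, and $\gerp_L$ belongs to a row marked superspecial in the tables of \cite[\S3]{GL}.
\end{thm}

\begin{proof}
Since $A_\tau$ is simple, $\Theta(\tau)\neq0$. By \S\ref{subsec:moduli}(b) the function $f$ is defined over $\QQ$. So $f(\tau)$ lies in the field of moduli of $A_\tau$, and hence in $L$.

\medskip
\noindent\textbf{Step 1: A product modulo $t$.}
Choose $n\geq3$ prime to $p$. Choose a finite extension $F$ of $L(\zeta_n)$ over which $A_\tau$, its polarization, its endomorphisms and a level $n$ structure are defined, and over which it has good reduction. Let $V$ be the local ring of $F$ at a prime above $\gerp_L$, and let $\val$ be the valuation of $V$ extending $\val_{\gerp_L}$, so that $\val(p)=e$. All the data extend to an abelian scheme $A/V$, which gives a morphism $\Spec V\to\scrA_{2,n}$.

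Let $t\in V$ generate the pull-back of the ideal of $\scrH$. With respect to a generator of $\omega_A$, the value of $g$ lies in $V$, and by \eqref{eq:theta} the value of $\Theta$ is a unit times $t^2$. Hence
\begin{equation}\label{eq:step1}
\val(f(\tau))\geq-2k\val(t).
\end{equation}
If $t$ is a unit, there is nothing more to prove. Otherwise $R=V/(t)$ is a local ring and $\Spec R$ maps into $\scrH$. By Proposition~\ref{prop:split}, $A\otimes R$ is a product of two elliptic curves.

\medskip
\noindent\textbf{Step 2: Bounding $t$.}
The ring $\calO_K$ acts on $A\otimes R$, and the Rosati involution induces complex conjugation. By Lemma~\ref{lem:commutator}, $t$ divides in $V$ an integer $m$ with $0<m\leq d\Nm(r)$. Therefore
\[
\val(t)\leq\val(m)\leq e\left\lfloor\log_p\bigl(d\Nm(r)\bigr)\right\rfloor .
\]
With \eqref{eq:step1} this gives \eqref{eq:main}, and \eqref{eq:GL} follows because $1\leq d\Nm(r)\leq d\Tr(r)^2/4$. The same lemma shows that the reduction of $A$ is a product of supersingular elliptic curves, and Corollary~\ref{cor:tables} gives the assertion about the tables.
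\end{proof}

\begin{rmk}
In \cite{GL} the pole of $f$ along $\scrH$ is counted with multiplicity $4k$, to allow for the ramification of $\scrA_{2,n}\to\scrA_{2,1}$. The multiplicity $2$ in \S\ref{subsec:moduli}(c) is computed on $\gerH_2$ and already accounts for that ramification, which explains our $2k$. The proof above would give \eqref{eq:GL} with either count.
\end{rmk}

\subsection{Denominators of class polynomials}

\begin{cor}
Let $M$ be the least common multiple of $1,2,\dots,d\Nm(r)$, and write
\[
\prod_\tau\bigl(X-f(\tau)\bigr)=X^s+c_1X^{s-1}+\dots+c_s,
\]
where $\tau$ runs over the points of $\Symp(4,\ZZ)\backslash\gerH_2$ with CM by $\calO_K$. Then $M^{2kj}c_j\in\ZZ$ for all $j$.
\end{cor}

\begin{proof}
The set of these points is stable under Galois conjugation, so $c_j\in\QQ$. The exponent of $p$ in $M$ is $\lfloor\log_p(d\Nm(r))\rfloor$. So, by \eqref{eq:main}, each $M^{2k}f(\tau)$ is an algebraic integer.
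\end{proof}

\begin{exa}\label{exa:sharp}
Take $d=17$ and $r=-119+28\sqrt{17}$, so that $d\Nm(r)=14161$. The prime $p=179$ is unramified in $K$, and $p<14161<p^2$. Up to powers of $2$ and $3$, the Igusa invariant $i_1$ has the form $g/\Theta^6$. Thus \eqref{eq:main} says that its CM values have valuation at least $-12$ at the primes above $179$. The class polynomial of $i_1$ for this field is listed in \cite[\S3.6.3]{GL}, and the sum of its roots has $179$-adic valuation $-12$. So \eqref{eq:main} is an equality for one of the roots.
\end{exa}

\end{document}
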